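\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[unicode]{hyperref}

\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\renewcommand{\H}{{\mathbb H}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\id}{\operatorname{id}}
\renewcommand{\Im}{\operatorname{Im}}

\newcounter{main}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}[main]{Main Theorem}
\newtheorem*{conj*}{Conjecture}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

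\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[Excluded intervals for Thurston maps]{Excluded intervals for Thurston maps with four postcritical points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the intervals in which, by the half-space theorem, a Thurston map with four postcritical points can have no obstruction. We show that these intervals contain every irrational number whenever the orbifold is hyperbolic and the pullback map is not constant, and that for a realized map they miss only finitely many points. This proves the conjecture of Floyd, Kelsey, Koch, Lodge, Parry, Pilgrim, and Saenz that the extended half-space algorithm terminates, once Euclidean maps and maps with constant pullback, which are decided directly, are set aside. The conjecture was made for nearly Euclidean Thurston maps; our proof places no restriction on the local degrees.
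\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Searching for obstructions}
A \emph{Thurston map} is an orientation-preserving branched covering $f\colon S^2\to S^2$ of finite degree at least two whose postcritical set $P_f$ is finite. It is \emph{realized} if it is conjugate, up to isotopy relative to $P_f$, to a rational map. By W.~Thurston's characterization theorem \cite{DH}, a map with hyperbolic orbifold is realized exactly when no multicurve in $S^2-P_f$ is an \emph{obstruction}. The criterion is asymmetric. One multicurve suffices to show that $f$ is obstructed, whereas infinitely many have to be ruled out to show that $f$ is realized.

This difficulty is already present when $|P_f|=4$, which we assume from now on. Essential curves are then indexed by \emph{slopes} $s\in\Qbar=\Q\cup\{\infty\}$. Taking preimages defines the \emph{slope function} $\mu\colon\Qbar\to\Qbar\cup\{\odot\}$, where $\odot$ means that no preimage is essential, and the \emph{multiplier} $\delta(s)\geq0$. An obstruction is a slope $r$ with $\mu(r)=r$ and $\delta(r)\geq1$. Both functions are explicitly computable for the \emph{nearly Euclidean Thurston} (\emph{NET}) maps of Cannon, Floyd, Parry, and Pilgrim \cite{CFPP}. These are the Thurston maps with four postcritical points all of whose critical points are simple.

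\subsection{Excluded intervals}\label{subsec: intro intervals}
A single evaluation of $\mu$ and $\delta$ can rule out infinitely many slopes. We index a curve by the corresponding cusp of the Teichm\"uller space $\H$. Suppose that $s=a/b$ and $\mu(s)=a'/b'\neq s$, both in lowest terms. The \emph{half-space theorem} \cite[Theorem~6.7]{CFPP} says that there is no obstruction in the open interval
\begin{equation}\label{eq: intro J}
J(s)=\bigl\{x\in\partial\H:\ |bx-a|^2<\delta(s)\,|b'x-a'|^2\bigr\},
\end{equation}
where the inequality is read projectively at $x=\infty$. We call $J(s)$ the \emph{excluded interval} of $s$. If finitely many excluded intervals cover the circle $\partial\H=\R\cup\{\infty\}$, then $f$ is realized.

Floyd, Kelsey, Koch, Lodge, Parry, Pilgrim, and Saenz \cite{Origami} found realized maps for which there is no such cover. Their \emph{extended half-space theorem} deals with slopes $r$ such that $\mu(r)\in\{r,\odot\}$, by assembling infinitely many excluded intervals into an explicit deleted neighborhood of $r$. The resulting procedure is the basis of the rationality test in the program \texttt{NETmap} of Parry and Floyd. Its success in practice led to the following statement.

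\begin{conj*}[{\cite[Conjecture~1]{Origami}}]
For a NET map $f$, the extended half-space algorithm decides in finite time whether $f$ is realized.
\end{conj*}

As pointed out in \cite[Section~1]{Origami}, the conjecture follows by compactness if every irrational number lies in an excluded interval. The issue is that the intervals might shrink towards an irrational point without ever containing it.

Realizability is known to be decidable by other methods \cite{BBY}. For NET maps, Floyd, Parry, and Pilgrim \cite{FPP} bounded the size of a computation that decides it, which partly explains the performance of the program. Parry \cite{Parry} related the half-space theorem to Lipschitz-type inequalities for slope functions. To our knowledge, the question about irrational numbers, and with it the conjecture, has remained open.

\subsection{Main results}
Let $\sigma_f\colon\H\to\H$ be the pullback map of $f$. We call $f$ \emph{nondegenerate} if its orbifold is hyperbolic and $\sigma_f$ is not constant.

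The remaining maps need no search. If $\sigma_f$ is constant, then $f$ is realized. If the orbifold is not hyperbolic, then $f$ is \emph{Euclidean}, and its realizability is read off from a $2\times2$ matrix. In both cases excluded intervals can miss irrational numbers (see Section~\ref{subsec: examples}), so the conjecture has to be understood with these two cases treated first.

\subsubsection{Irrational points}
Our first result answers the question left open in \cite{Origami}, for all maps with four postcritical points.

\begin{maintheorem}\label{mainthm A}
Let $f$ be a nondegenerate Thurston map with four postcritical points. Then every irrational number lies in an excluded interval of $f$.
\end{maintheorem}

In fact, the intervals coming from the orbit of any one slope $s$ with $\mu(s)\neq\odot$ under the group of liftable mapping classes already suffice; see Theorem~\ref{thm: A}.

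For the proof, we follow the geodesic ray that ends at an irrational point $x$. It spends an infinite amount of time in the thick part of $\H$, where $\sigma_f$ is a uniform contraction. Its image therefore falls arbitrarily far behind it, as measured by the horocycles at $x$. Uniform contraction over compact parts of moduli space goes back to \cite{DH}. In complex dimension one it has been combined with a local analysis of the cusps in \cite{FPP}, \cite{BDP}, and \cite[Section~3.3]{Prochorov}.

The additional step needed here is to detect this lag by an actual curve. A curve that is short at a point of the ray may have no essential preimage, or its preimage may happen to approximate $x$ too well. We avoid both problems by carrying along the ray a \emph{pair} of curves of bounded length whose preimages have different slopes. These two slopes cannot both approximate $x$ too well, so one curve of the pair excludes~$x$.

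\subsubsection{The residual set and the algorithm}
The \emph{residual set} $E_f\subset\partial\H$ is the complement of the union of all excluded intervals. We call a slope $r$ \emph{neutral} if $\mu(r)=r$ and $\delta(r)=1$.

\begin{maintheorem}\label{mainthm B}
Let $f$ be a nondegenerate Thurston map with four postcritical points. Then $E_f$ consists of slopes $r$ with $\mu(r)\in\{r,\odot\}$. Moreover,
\begin{enumerate}
\item if $f$ has no neutral slope, and in particular if $f$ is realized, then $E_f$ is finite;
\item if $f$ has a neutral slope $r$, then $E_f$ is a finite union of orbits of a power of the Dehn twist about $r$.
\end{enumerate}
\end{maintheorem}

In the first case we also bound the height of a slope that excludes a given point; see Theorem~\ref{thm: B}. The conjecture follows.

\begin{corollary}\label{corr: intro}
For every nondegenerate Thurston map $f$ with four postcritical points, and in particular for every non-Euclidean NET map with nonconstant pullback map, the extended half-space algorithm stops after finitely many evaluations of $\mu$ and $\delta$. It correctly decides whether $f$ is realized.
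\end{corollary}

To keep the paper self-contained, we state the algorithm in Section~\ref{subsec: algorithm} and include short proofs of both half-space theorems.

\subsection{Organization of the paper}
Section~\ref{sec: background} fixes the notation and lists the facts about pullback maps that we use. In Section~\ref{sec: tools}, we describe $\sigma_f$ near the cusps and along geodesic rays. We prove Main Theorem~\ref{mainthm A} in Section~\ref{subsec: irrational}, Main Theorem~\ref{mainthm B} in Section~\ref{subsec: rational}, and Corollary~\ref{corr: intro} in Section~\ref{subsec: algorithm}. The degenerate maps are discussed in Section~\ref{subsec: examples}.

\section{Background}\label{sec: background}

\subsection{Notation and basic concepts}
We write $\D$ for the unit disk, $\D^*$ for $\D-\{0\}$, and $\H$ for the upper half-plane with the hyperbolic distance $d$ of curvature $-1$. The norm of the derivative of a holomorphic map $\sigma\colon\H\to\H$ in this metric is $\|\mathrm D\sigma\|$. The principal congruence subgroup of level two in $\PSL_2(\Z)$ is $\Gamma(2)$.

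We identify $\partial\H$ with the set of lines in $\R^2$, the line through $(a,b)$ being the point $a/b$. This is compatible with the actions of $\SL_2(\R)$. The angle between two lines is denoted by $\dist$. In formulas, a slope $s\in\Qbar$ stands for a primitive integer vector on the corresponding line; the sign will never matter. The Euclidean length $\|s\|$ of this vector is the \emph{height} of $s$. A general point $x\in\partial\H$ stands for any nonzero vector on its line. We write $u\wedge v$ for the determinant of $u,v\in\R^2$, so that $|r\wedge s|\geq1$ for distinct slopes $r$ and $s$.

For $\tau\in\H$ and $v=(a,b)\in\R^2$, set
$$
\ell_\tau(v):=\frac{|a-b\tau|}{\sqrt{\Im\tau}}.
$$

\begin{lemma}\label{lemm: norms}
Each $\ell_\tau$ is a norm on $\R^2$, and the following statements hold.
\begin{enumerate}
\item\label{it: invariance} $\ell_{g\tau}(gv)=\ell_\tau(v)$ for all $g\in\SL_2(\R)$.
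\item\label{it: area} $|u\wedge v|\leq\ell_\tau(u)\ell_\tau(v)$. If $u$ and $v$ are linearly independent, then equality holds for some $\tau$.
\item\label{it: busemann} For $v\neq0$, the function $\tau\mapsto\log\ell_\tau(v)^2$ is $1$-Lipschitz. It decreases with unit speed along every geodesic ray ending at the point of $\partial\H$ defined by $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $(a,b)\mapsto(a-b\tau)/\sqrt{\Im\tau}$ is an area-preserving linear isomorphism from $\R^2$ to $\C$. This gives the norm property and the inequality in \eqref{it: area}. Item \eqref{it: invariance} follows from the usual formula for $\Im g\tau$. By \eqref{it: invariance}, the remaining assertions reduce to two special cases. For $u=(1,0)$ and $v=(0,c)$, equality in \eqref{it: area} holds at $\tau=i$. For $v=(1,0)$, we have $\log\ell_\tau(v)^2=-\log\Im\tau$, which gives \eqref{it: busemann}.
\end{proof}

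\subsection{Slope functions}
Let $f$ be a Thurston map with $|P_f|=4$. A simple closed curve in $S^2-P_f$ is \emph{essential} if it has two points of $P_f$ on each side.

We use the standard identification of the Teichm\"uller space of $(S^2,P_f)$ with $\H$; see \cite{CFPP} and \cite[Section~1]{Origami}. The pure mapping class group becomes $\Gamma(2)$, and the homotopy classes of essential curves correspond equivariantly to the points $s\in\Qbar$. The curve called $p/q$ in those papers is our $s=-q/p$. With a suitable choice of handedness, the Dehn twist $T_s$ about $s$ acts by
\begin{equation}\label{eq: twist}
T_s(v)=v+2(s\wedge v)\,s.
\end{equation}
Thus $T_\infty(\tau)=\tau+2$, and $T_{gs}=gT_sg^{-1}$ for $g\in\PSL_2(\Z)$. The only point of $\partial\H$ fixed by a nonzero power of $T_s$ is $s$.

Let $\gamma$ be a curve of slope $s$. The essential components of $f^{-1}(\gamma)$ are disjoint, so they have a common slope $\mu(s)$. The multiplier is
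$$
\delta(s):=\sum_{\widetilde\gamma}\frac1{\deg(f\colon\widetilde\gamma\to\gamma)},
$$
where the sum runs over these components. If there are none, we put $\mu(s)=\odot$ and $\delta(s)=0$, and we call $s$ \emph{trivial}.

\begin{definition}\label{def: excluded}
A slope $s$ is \emph{displaced} if $\mu(s)\notin\{s,\odot\}$. Its \emph{excluded interval} is
$$
J(s):=\bigl\{x\in\partial\H:\ |x\wedge s|^2<\delta(s)\,|x\wedge\mu(s)|^2\bigr\}.
$$
\end{definition}

This is \eqref{eq: intro J} in homogeneous form. It is an open interval containing $s$. Geometrically, it is the ideal boundary, without endpoints, of the half-plane $\{\tau:\ell_\tau(s)^2<\delta(s)\ell_\tau(\mu(s))^2\}$. For small $c>0$, this half-plane consists of the points that are closer to the horoball $\{\ell_\tau(s)^2<c\}$ than to the horoball $\{\ell_\tau(\mu(s))^2<c/\delta(s)\}$. It is the half-space of \cite[Section~6]{CFPP}.

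\subsection{Pullback maps}
Pulling back complex structures by $f$ defines a holomorphic map $\sigma=\sigma_f\colon\H\to\H$. We need the following results of Thurston, proved by Douady and Hubbard \cite{DH}.

\begin{theorem}\label{thm: thurston}
Let $f$ be a Thurston map with $|P_f|=4$. Then $f$ is realized if and only if $\sigma$ has a fixed point in $\H$. If the orbifold of $f$ is hyperbolic, then $\sigma$ is not an automorphism of $\H$, and $f$ is realized if and only if there is no slope $r$ with $\mu(r)=r$ and $\delta(r)\geq1$. Otherwise, the orbifold has signature $(2,2,2,2)$ and $\sigma$ is an automorphism of $\H$.
\end{theorem}

A pure mapping class $g$ is \emph{liftable} if $g\circ f=f\circ\widetilde g$, up to isotopy, for a pure mapping class $\widetilde g$. We write $\phi(g):=\widetilde g$. Throughout the paper, $k$ is the least common multiple of $1,2,\dots,\deg f$. The next facts are standard; see \cite{KPS} and, for NET maps, \cite{CFPP}.

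\begin{proposition}\label{prop: equivariance}
The liftable classes form a subgroup $G$ of finite index in $\Gamma(2)$, and $\phi\colon G\to\Gamma(2)$ is a homomorphism. Moreover,
\begin{enumerate}
\item\label{it: equivariance} for all $g\in G$ and $s\in\Qbar$,
$$
\sigma\circ g=\phi(g)\circ\sigma,\qquad \mu(gs)=\phi(g)\mu(s),\qquad \delta(gs)=\delta(s),
$$
where $\phi(g)\odot=\odot$;
\item\label{it: twists} for every slope $s$, we have $T_s^k\in G$. If $s$ is trivial, then $\phi(T_s^k)=\id$; otherwise $\phi(T_s^k)=T_{\mu(s)}^{k\delta(s)}$.
\end{enumerate}
\end{proposition}

Item \eqref{it: twists} expresses that a $k$-fold twist of an annulus lifts to a $(k/m)$-fold twist of each preimage annulus of degree $m$.

\section{Hyperbolic tools}\label{sec: tools}

In this section, $f$ is a Thurston map with four postcritical points and hyperbolic orbifold.

\subsection{Behavior at the cusps}
The results of this subsection are known; compare \cite[Section~6]{CFPP}, \cite{Selinger}, \cite{KPS}, and \cite{Parry}. We derive them from Proposition~\ref{prop: equivariance} in the form in which we need them.

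\begin{lemma}\label{lemm: cusps}
If a slope $s$ is trivial, then $\sigma(\tau)$ converges to a point of $\H$ as $\ell_\tau(s)\to0$. Otherwise,
\begin{equation}\label{eq: horoballs}
\delta(s)\,\ell_{\sigma(\tau)}(\mu(s))^2<\ell_\tau(s)^2\qquad\text{for all }\tau\in\H.
\end{equation}
\end{lemma}

\begin{proof}
Choose $h\in\PSL_2(\Z)$ with $h(\infty)=s$, and put $w=\exp(\pi i\tau/k)$.

If $s$ is trivial, then $\sigma\circ h$ has period $2k$. It is therefore a holomorphic function of $w\in\D^*$ with values in $\H\cong\D$. The singularity at $w=0$ is removable, and the value there lies in $\H$ by the maximum principle.

If $s$ is not trivial, choose $h'\in\PSL_2(\Z)$ with $h'(\infty)=\mu(s)$. The map $\widehat\sigma:=(h')^{-1}\circ\sigma\circ h$ satisfies $\widehat\sigma(\tau+2k)=\widehat\sigma(\tau)+2k\delta(s)$. Hence
$$
F(w):=\exp\left(\frac{\pi i\,\widehat\sigma(\tau)}{k\delta(s)}\right)
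$$
is a well-defined holomorphic self-map of $\D^*$ with winding number one about the origin. It extends to $\D$ with $F(0)=0$. It is not a rotation, since $\sigma$ is not an automorphism. Schwarz's lemma gives $|F(w)|<|w|$, that is, $\Im\widehat\sigma(\tau)>\delta(s)\Im\tau$. By Lemma~\ref{lemm: norms}\eqref{it: invariance}, this is \eqref{eq: horoballs}.
\end{proof}

\begin{proposition}[Half-space theorem]\label{prop: half-space}
The map $f$ has at most one obstruction, and an obstruction lies in no excluded interval.
\end{proposition}

\begin{proof}
Let $r$ be an obstruction and let $s\neq r$ be a nontrivial slope. Choose $\tau$ with $\ell_\tau(r)\ell_\tau(s)=|r\wedge s|$. Since $\mu(r)=r$ and $\delta(r)\geq1$, Lemmas~\ref{lemm: norms} and~\ref{lemm: cusps} give
$$
\sqrt{\delta(s)}\,|r\wedge\mu(s)|\leq\sqrt{\delta(r)\delta(s)}\;\ell_{\sigma(\tau)}(r)\,\ell_{\sigma(\tau)}(\mu(s))<|r\wedge s|.
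$$
So $s$ is not an obstruction, and $r\notin J(s)$ if $s$ is displaced.
\end{proof}

\begin{lemma}\label{lemm: two slopes}
Suppose that $\sigma$ is not constant. Then $\mu$ takes at least three values in $\Qbar$. Moreover, for every nontrivial slope $s_1$ there is $s_2\in Gs_1$ with $\mu(s_2)\neq\mu(s_1)$.
\end{lemma}

\begin{proof}
The map $\sigma$ induces a nonconstant holomorphic map $X\colon\H/G\to\H/\Gamma(2)$. Both surfaces are compact surfaces with finitely many punctures, and the second one has three punctures. By Lemma~\ref{lemm: cusps}, $X$ extends holomorphically to the compact surfaces. It sends the puncture of a trivial slope into $\H/\Gamma(2)$, and the puncture of a nontrivial slope $s$ to the puncture of $\mu(s)$. The extension is surjective, so $\mu$ takes a value in each of the three $\Gamma(2)$-orbits of slopes.

Now choose a nontrivial slope $r$ with $\mu(r)\neq\mu(s_1)$, and let $s_2:=T_r^ks_1$. Then $\mu(s_2)=T_{\mu(r)}^{k\delta(r)}\mu(s_1)\neq\mu(s_1)$.
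\end{proof}

\subsection{Contraction along geodesic rays}
We define the \emph{thick part} of $\H$ as
$$
\H_0:=\bigl\{\tau\in\H:\ \ell_\tau(s)^2\geq1/2\text{ for all }s\in\Qbar\bigr\}.
$$
It is closed and $\PSL_2(\Z)$-invariant, and it is contained in $\{\Im\tau\leq2\}$. So it meets the standard fundamental domain in a compact set. Since $G$ has finite index, there is a compact set $K$ with $GK=\H_0$.

The function $\|\mathrm D\sigma\|$ is continuous and $G$-invariant. By the Schwarz--Pick lemma and Theorem~\ref{thm: thurston}, it is everywhere smaller than one. Consequently,
$$
\theta:=\max_{\H_0}\|\mathrm D\sigma\|<1.
$$

For $x\in\partial\H$, let $(\tau_t)_{t\geq0}$ be the unit-speed geodesic ray from $i$ to $x$. For $0\leq t\leq\infty$, let $m_x(t)$ be the Lebesgue measure of the set of times in $[0,t)$ at which the ray is in $\H_0$.

\begin{lemma}\label{lemm: thick time}
If $x$ is irrational, then $m_x(\infty)=\infty$.
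\end{lemma}

\begin{proof}
It suffices to show that whenever $\tau_{t_0}\notin\H_0$, the ray stays in $\H_0$ during some later interval of length $\log2$. Let $s$ be a slope with $\ell_{\tau_{t_0}}(s)^2<1/2$. Since $x\wedge s\neq0$, Lemma~\ref{lemm: norms} gives
$$
\ell_{\tau_t}(s)\geq\frac{|x\wedge s|}{\ell_{\tau_t}(x)}\longrightarrow\infty\qquad\text{as }t\to\infty.
$$
Let $t_1$ be the first time after $t_0$ with $\ell_{\tau_{t_1}}(s)=1$. By Lemma~\ref{lemm: norms}\eqref{it: busemann}, we have $t_1-\log2>t_0$, and $1/2\leq\ell_{\tau_t}(s)^2\leq1$ for $t\in[t_1-\log2,t_1]$. At these times every slope $r\neq s$ satisfies $\ell_{\tau_t}(r)\geq|r\wedge s|/\ell_{\tau_t}(s)\geq1$. Hence $\tau_t\in\H_0$.
\end{proof}

\begin{proposition}\label{prop: lag}
For every $x\in\partial\H$ and $t\geq0$,
$$
2\log\frac{\ell_{\sigma(\tau_t)}(x)}{\ell_{\tau_t}(x)}\geq(1-\theta)\,m_x(t)-d(i,\sigma(i)).
$$
\end{proposition}

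\begin{proof}
The image under $\sigma$ of the segment from $i$ to $\tau_t$ has length at most $t-(1-\theta)m_x(t)$. Therefore
$$
d(i,\sigma(\tau_t))\leq d(i,\sigma(i))+t-(1-\theta)m_x(t).
$$
By Lemma~\ref{lemm: norms}\eqref{it: busemann},
$$
\log\ell_{\sigma(\tau_t)}(x)^2\geq\log\ell_i(x)^2-d(i,\sigma(\tau_t))\quad\text{and}\quad\log\ell_{\tau_t}(x)^2=\log\ell_i(x)^2-t.
$$
Subtracting the equality from the inequality gives the result.
\end{proof}

\section{Excluded intervals}\label{sec: intervals}

In Sections~\ref{subsec: irrational}--\ref{subsec: algorithm}, $f$ is a nondegenerate Thurston map with four postcritical points.

\subsection{Irrational points}\label{subsec: irrational}
The following proposition turns the estimate of Proposition~\ref{prop: lag} into a statement about curves.

\begin{proposition}\label{prop: detection}
For every nontrivial slope $s_1$ there is a constant $R>0$ with the following property. If $x\in\partial\H$ and $\tau\in\H_0$ satisfy
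$$
\ell_{\sigma(\tau)}(x)>R\,\ell_\tau(x),
$$
then $x\in J(s)$ for some displaced slope $s\in Gs_1$.
\end{proposition}

\begin{proof}
Choose $s_2\in Gs_1$ as in Lemma~\ref{lemm: two slopes}. All slopes in $Gs_1$ have the same multiplier $\delta_1:=\delta(s_1)>0$. As $K$ is compact, there is $C>0$ such that
$$
\ell_z(s_j)\leq C\quad\text{and}\quad\ell_{\sigma(z)}(\mu(s_j))\leq C\qquad\text{for }z\in K\text{ and }j=1,2.
$$
Set $\kappa:=\max\{1,\delta_1^{-1/2}\}$ and $R:=2C^2\kappa$.

Let $x$ and $\tau$ be as in the statement, and write $\tau=gz$ with $g\in G$ and $z\in K$. Put
$$
u_j:=gs_j\qquad\text{and}\qquad v_j:=\mu(u_j)=\phi(g)\mu(s_j).
$$
The slopes $v_1$ and $v_2$ are distinct. Since $\sigma(\tau)=\phi(g)\sigma(z)$, Lemma~\ref{lemm: norms}\eqref{it: invariance} shows that $\ell_\tau(u_j)\leq C$ and $\ell_{\sigma(\tau)}(v_j)\leq C$. The first of these bounds gives
\begin{equation}\label{eq: upper}
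|x\wedge u_j|\leq C\,\ell_\tau(x)\qquad\text{for both }j.
\end{equation}
Next, apply the norm $\ell_{\sigma(\tau)}$ to the identity
$$
(v_1\wedge v_2)\,x=(x\wedge v_2)\,v_1-(x\wedge v_1)\,v_2.
$$
Because $|v_1\wedge v_2|\geq1$, we obtain $\ell_{\sigma(\tau)}(x)\leq C(|x\wedge v_1|+|x\wedge v_2|)$. Hence, for at least one index $j$,
$$
|x\wedge v_j|\geq\frac{\ell_{\sigma(\tau)}(x)}{2C}>C\kappa\,\ell_\tau(x)\geq\kappa\,|x\wedge u_j|,
$$
where the last step uses \eqref{eq: upper}. As $\kappa\geq1$, the slopes $u_j$ and $v_j$ are different, so $u_j$ is displaced. As $\kappa\geq\delta_1^{-1/2}$, we have $x\in J(u_j)$.
\end{proof}

We can now prove a stronger form of Main Theorem~\ref{mainthm A}. Note that nontrivial slopes exist by Lemma~\ref{lemm: two slopes}.

\begin{theorem}\label{thm: A}
For every nontrivial slope $s_1$ there is a constant $M$ such that each $x\in\partial\H$ with $m_x(\infty)>M$ lies in $J(s)$ for some displaced slope $s\in Gs_1$. In particular, this holds for every irrational $x$.
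\end{theorem}

\begin{proof}
Take $R$ from Proposition~\ref{prop: detection}; we may assume that $R\geq1$. Set
$$
M:=\frac{d(i,\sigma(i))+2\log R}{1-\theta}.
$$
Suppose that $m_x(t_0)>M$ for some finite $t_0$. Let $t$ be the last time in $[0,t_0]$ at which the ray to $x$ lies in the closed set $\H_0$. Then $m_x(t)=m_x(t_0)>M$, so $\ell_{\sigma(\tau_t)}(x)>R\,\ell_{\tau_t}(x)$ by Proposition~\ref{prop: lag}. Proposition~\ref{prop: detection} now applies with $\tau=\tau_t$. The last assertion follows from Lemma~\ref{lemm: thick time}.
\end{proof}

\subsection{Rational points}\label{subsec: rational}
A displaced slope lies in its own excluded interval. For the other slopes we use the following explicit version of the extended half-space theorem of \cite{Origami}.

Let $r$ be a slope with $\mu(r)\in\{r,\odot\}$ that is not neutral, so that $\lambda:=\delta(r)\neq1$. By Lemma~\ref{lemm: two slopes}, there is a slope $s$ with $\mu(s)\notin\{r,\odot\}$, and necessarily $s\neq r$. Change the coordinate on $\partial\H$ by an element of $\PSL_2(\Z)$ so that $r=\infty$; this does not affect Definition~\ref{def: excluded}. In the new coordinate, write $s=a/b$ and $\mu(s)=s'=a'/b'$ in lowest terms, with $b,b'\geq1$. Define
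\begin{equation}\label{eq: U}
U(r):=\bigl\{y\in\R:\ |(1-\lambda)y+\lambda s-s'|>k(\lambda+\kappa)\bigr\},\qquad\kappa:=\max\Bigl\{1,\frac{b}{b'\sqrt{\delta(s)}}\Bigr\}.
\end{equation}
Since $\lambda\neq1$, the set $U(r)\cup\{r\}$ is an open interval of $\partial\H$ containing $r$.

\begin{proposition}[Extended half-space theorem]\label{prop: extended}
Every $x\in U(r)$ lies in the excluded interval of a displaced slope of height at most $C_r/\dist(x,r)$, where $C_r$ does not depend on $x$.
\end{proposition}

\begin{proof}
We work in the new coordinate, in which $x$ is a real number $y$. For $j\in\Z$, let $s_j:=T_r^{kj}s=s+2kj$. By Proposition~\ref{prop: equivariance}, $\delta(s_j)=\delta(s)$ and $\mu(s_j)=s_j':=s'+2k\lambda j$. This includes the case when $r$ is trivial and $\lambda=0$. As $k\lambda$ is an integer, the denominators of $s_j$ and $s_j'$ are $b$ and $b'$.

Choose $j$ with $|y-s_j|\leq k$. From
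$$
y-s_j'=\bigl((1-\lambda)y+\lambda s-s'\bigr)+\lambda(y-s_j)
$$
and \eqref{eq: U}, we get $|y-s_j'|>k\kappa\geq\kappa|y-s_j|$. Hence $s_j'\neq s_j$ and $b|y-s_j|<\sqrt{\delta(s)}\,b'|y-s_j'|$. In other words, $s_j$ is displaced and $y\in J(s_j)$.

Finally, the height of $s_j$ is $O(1+|y|)$, and $1+|y|$ is comparable to $1/\dist(y,\infty)$. Returning to the original coordinate changes heights and angles by bounded factors.
\end{proof}

The next theorem contains Main Theorem~\ref{mainthm B}.

\begin{theorem}\label{thm: B}
The residual set $E_f$ consists of slopes $r$ with $\mu(r)\in\{r,\odot\}$. Moreover,
\begin{enumerate}
\item\label{it: finite} if $f$ has no neutral slope, then $E_f$ is finite, and there is $C>0$ such that every $x\notin E_f$ lies in $J(s)$ for a displaced slope $s$ with $\|s\|\leq C/\dist(x,E_f)$, where $\dist(x,\emptyset):=1$;
\item\label{it: neutral} if $f$ has a neutral slope $r$, then $E_f$ is a finite union of orbits of $T_r^k$.
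\end{enumerate}
\end{theorem}

\begin{proof}
The set $E_f$ is compact. It contains no irrational number by Theorem~\ref{thm: A}, and it contains no displaced slope. This proves the first assertion. By Proposition~\ref{prop: extended}, every point of $E_f$ that is not neutral is isolated in $E_f$.

If there is no neutral slope, then $E_f$ is compact and discrete, hence finite. The complement of $\bigcup_{r\in E_f}(U(r)\cup\{r\})$ is compact and disjoint from $E_f$, so finitely many excluded intervals cover it. Together with the height bound in Proposition~\ref{prop: extended}, this gives \eqref{it: finite}.

Suppose now that $r$ is neutral. By Proposition~\ref{prop: half-space}, it is the only neutral slope and it belongs to $E_f$. The twist $T:=T_r^k$ satisfies $\phi(T)=T$. So $T$ permutes the displaced slopes, and $J(Ts)=T(J(s))$. Thus $E_f-\{r\}$ is a closed, discrete, $T$-invariant subset of $\partial\H-\{r\}$. The quotient of $\partial\H-\{r\}$ by $T$ is a circle, and \eqref{it: neutral} follows.
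\end{proof}

\subsection{The algorithm}\label{subsec: algorithm}
Fix an enumeration $r_1,r_2,\dots$ of all slopes, for example by increasing height. Step $n$ of the \emph{extended half-space algorithm} is as follows.
\begin{enumerate}[label=(\roman*)]
\item\label{it: step one} Evaluate $\mu(r_n)$ and $\delta(r_n)$. If $r_n$ is an obstruction, stop and report that $f$ is not realized.
\item If $r_n$ is displaced, set $O_n:=J(r_n)$. Otherwise, find the first listed slope $s$ with $\mu(s)\notin\{r_n,\odot\}$, compute $U(r_n)$ by \eqref{eq: U}, and set $O_n:=U(r_n)\cup\{r_n\}$.
\item\label{it: step three} If $O_1\cup\dots\cup O_n=\partial\H$, stop and report that $f$ is realized.
\end{enumerate}
The search for $s$ ends by Lemma~\ref{lemm: two slopes}. The endpoints of the intervals $O_n$ are rational or quadratic irrational, so the test in \ref{it: step three} can be carried out exactly. For a NET map, $\mu$ and $\delta$ are computed by the algorithms of \cite[Theorems~4.1, 5.1, and~5.3]{CFPP}.

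\begin{proof}[Proof of Corollary~\ref{corr: intro}]
By Propositions~\ref{prop: half-space} and~\ref{prop: extended}, no set $O_n$ contains an obstruction. Hence, by Theorem~\ref{thm: thurston}, any answer that the algorithm gives is correct.

If $f$ is not realized, its obstruction occurs in the enumeration, and the algorithm stops in \ref{it: step one}. Suppose that $f$ is realized. Then the rule above defines an open interval $O_n\ni r_n$ for every $n$, so these intervals cover $\Qbar$. Every excluded interval is one of them, so by Theorem~\ref{thm: A} they also cover the irrational numbers. By compactness of $\partial\H$, the algorithm stops in \ref{it: step three}.
\end{proof}

\begin{remark}
The proof does not depend on the order of the slopes or on the size of the deleted neighborhoods. It applies equally with the neighborhoods constructed in \cite{Origami} in place of $U(r)$. It does use that every slope is eventually examined, and we make no claim about implementations that skip slopes.
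\end{remark}

\subsection{Examples}\label{subsec: examples}
The first two examples show that neither half of the nondegeneracy assumption can be dropped from Main Theorem~\ref{mainthm A}.

\begin{example}[Constant pullback maps]
If $\sigma$ is constant, then $f$ is realized by Theorem~\ref{thm: thurston}. Letting $\ell_\tau(s)\to0$ in \eqref{eq: horoballs} shows that every slope is trivial. So there are no excluded intervals, and $E_f=\partial\H$. Conversely, $\sigma$ is constant if $\delta$ vanishes identically, by Lemma~\ref{lemm: two slopes}. For a non-Euclidean NET map the image of $\delta$ is computable \cite[Theorem~5]{Origami}, so this case can be recognized in advance.
\end{example}

\begin{example}[Euclidean maps]
Suppose that the orbifold of $f$ has signature $(2,2,2,2)$. For a NET map, this means that no postcritical point is critical. Then $\sigma$ is given by a matrix $L\in\SL_2(\R)$, and $f$ is realized exactly when $L$ is elliptic or $\pm\id$.

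We have $\phi(g)=LgL^{-1}$ for $g\in G$. Comparing this with \eqref{eq: twist} and Proposition~\ref{prop: equivariance}\eqref{it: twists}, we find that $\sqrt{\delta(s)}\,\mu(s)=\pm Ls$ as vectors. Thus
$$
J(s)=\bigl\{x:\ |x\wedge s|<|L^{-1}x\wedge s|\bigr\}.
$$
If $L=\pm\id$, no slope is displaced. Otherwise, all but at most two slopes are displaced. A point $x$ that is not an eigenline of $L$ is then excluded by every slope close enough to it. An eigenline with eigenvalue $c$ is excluded if and only if $|c|<1$. Hence $E_f$ is empty if $L$ is elliptic, and it is a single point if $L$ is parabolic or hyperbolic.

For instance, the matrix $\left(\begin{smallmatrix}3&1\\1&1\end{smallmatrix}\right)$ induces a Euclidean NET map of degree two on $(\R^2/\Z^2)/\pm1$. Its eigenvalues are $2\pm\sqrt2$, so $L$ is hyperbolic with irrational eigenlines. This map is not realized, it has no fixed slope, and its residual set is one irrational point. A search by slopes would run forever, which is why Euclidean maps must be decided from their matrix.
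\end{example}

\begin{example}[When deleted neighborhoods are needed]
Let $f$ be nondegenerate and realized. By compactness, finitely many excluded intervals cover $\partial\H$ exactly when $E_f$ is empty. By Theorem~\ref{thm: B}, this is the case if $f$ has no trivial slope and no fixed slope. On the other hand, \cite[Section~1]{Origami} exhibits a realized NET map all of whose excluded intervals are bounded, so that $\infty\in E_f$. Theorem~\ref{thm: B} shows that, for a realized nondegenerate map, this phenomenon is confined to finitely many slopes, and that the intervals of slopes of height at most $H$ leave uncovered a set of angular measure $O(1/H)$.
\end{example}

\end{document}
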